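\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ginzburg-Landau minimizers on quasidisks]{A short proof of the asymptotics for Ginzburg-Landau minimizers on quasidisks with $H^{\frac12}$ boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurain and Petrides extended the convergence theorem of Bethuel, Brezis and H\'elein to degree one $H^{\frac12}$ data on chord-arc curves and quasicircles. We give an elementary proof of their result. The sharp lower bound for the energy, its concentration at one point and the distance of this point to the boundary all come from an estimate on the circles centered at a single zero of the minimizer. No earlier result on Ginzburg-Landau vortices is used.
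\end{abstract}

\maketitle

Given a bounded simply connected domain $\Omega\subset\C$, consider the Ginzburg-Landau energy
$$E_\eps(u)=\int_\Omega e_\eps(u),\qquad e_\eps(u)=\frac12|\nabla u|^2+\frac{1}{4\eps^2}\left(1-|u|^2\right)^2,$$
of maps $u:\Omega\to\C$ that agree on $\Gamma=\partial\Omega$ with a map $g:\Gamma\to\Sone$ of nonzero degree. For smooth $\Gamma$ and $g$, Bethuel, Brezis and H\'elein \cite{BBH1,BBH2} and Struwe \cite{Struwe} showed that minimizers subconverge as $\eps\to0$ to a harmonic map with interior point singularities. The ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier} reaches Lipschitz domains and $H^{\frac12}$ data, see Monteil, Rodiac and Van Schaftingen \cite{MRS}. Motivated by moving frames inside Weil-Petersson curves, which need not be Lipschitz, Laurain and Petrides obtained the following statement. Its terms are defined in Section \ref{secnot}.

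\begin{theo}[{\cite[Theorems 0.1 and 0.2]{LP}}]\label{main}
Let $\Omega$ be the interior of a chord-arc curve or, more generally, a quasidisk. Let $g\in H^{\frac12}(\Gamma,\Sone)$ have degree $1$. Then $E_\eps$ attains its minimum on
$$\mathcal A=\{u\in H^1(\Omega,\C)\,;\ u=g\text{ on }\Gamma\}.$$
Given any sequence of minimizers $u_\eps$ with $\eps\to0$, one can find a subsequence, a point $a\in\Omega$ and a map $u_\star\in C^\infty(\Omega\setminus\{a\},\Sone)\cap H^1_{loc}(\overline\Omega\setminus\{a\})$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $u_\star$ is harmonic as a map into $\Sone$;
\item $u_\star=g$ on $\Gamma$;
\item $u_\star$ has degree $1$ on small circles centered at $a$;
\item $u_\eps\to u_\star$ in $C^\infty_{loc}(\Omega\setminus\{a\})$;
\item $u_\eps\to u_\star$ in $H^1_{loc}(\overline\Omega\setminus\{a\})$;
\item $|u_\eps|\to1$ in $L^\infty_{loc}(\overline\Omega\setminus\{a\})$.
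\end{enumerate}
\end{theo}

The proof in \cite{LP} is the only one we know at this level of generality. It extends $u_\eps$ to a larger smooth domain and uses the classical lower bound there to control the potential term, following del Pino and Felmer \cite{dPF}. A Wente type estimate and distortion theorems keep the set $\{|u_\eps|\le\frac12\}$ at a distance of order $\eps$ from $\Gamma$. This set is covered by bad disks, and the estimates of Brezis, Merle, Rivi\`ere \cite{BMR} and Struwe \cite{Struwe} give a weak limit. Boundary singularities and singularities of degree zero are then removed separately, and (vi) is taken from Farina and Mironescu \cite{FM}.

Our purpose is to give a proof that needs no a priori bound on the potential, no bad disks, no ball construction and no Poho\v{z}aev identity. It rests on two observations about the circles centered at a zero of $u_\eps$.

First, a minimizer never maps such a circle, when it bounds a disk in $\Omega$, into an open half-plane whose edge passes through $0$. The phase therefore travels at least $2\pi$ along the circle, \emph{whatever its degree}. Hence the circle of radius $r$ carries an energy of at least $\pi/r$, up to an integrable error.

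Second, for a suitable zero, the circles that cross $\Gamma$ contain a point where $u_\eps$ is opposite to a fixed extension of $g$. The relative phase must again travel $2\pi$, and now it has only a fraction of the circle in which to do so. Such circles cost a definite factor more than $\pi/r$. After integration in $r$, the upper bound $\pi\ln\frac1\eps+C$ forces the zero to stay away from $\Gamma$ and leaves a bounded energy away from the zero. This is Proposition \ref{key}, and the rest is a standard compactness argument.

Several ingredients are borrowed, although we prove them in the form we need. Reflecting one component of a minimizer is a classical device; see Bauman, Carlson and Phillips \cite{BCP} on zeros, and Ignat, Nguyen, Slastikov and Zarnescu \cite[Section 3]{INSZ} on uniqueness. Lemma \ref{circle} adapts Jerrard's estimate on circles \cite{Jerrard}, and Lemma \ref{topo} is a form of the Leray-Schauder continuation argument \cite{LS}. The idea that an exterior arc makes a boundary vortex too expensive is applied to the limit map in \cite[Chapter VI]{BBH2} and \cite[Section 3.4]{LP}. What we believe to be new is the way these combine, at fixed $\eps$ and around one point, to replace the vortex analysis. Like the statement above, our argument concerns degree one only.

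\section{Notations and definitions}\label{secnot}

\begin{itemize}[label={-}]
\item $\D_r(x)$ is the open disk with center $x$ and radius $r$, and $S_r(x)$ is its boundary. We write $\D_r=\D_r(0)$ and $\D=\D_1$.
\item $d(x)=\dist(x,\Gamma)$ and $E_\eps(u,A)=\int_{A\cap\Omega}e_\eps(u)$.
\item $f:\D\to\Omega$ is a fixed conformal map, extended to a homeomorphism of the closures, and $p=f(0)$.
\item We assume $0<\eps\le\frac12$. The constants $c,C>0$ depend only on $\Omega$, $f$ and $g$.
\end{itemize}

A \emph{quasidisk} is a domain $\Omega=\Phi(\D)$, where $\Phi$ is a quasiconformal homeomorphism of $\C$. Such a map is quasisymmetric \cite[Chapter 3]{AIM}, so there is $H\ge1$ with
\begin{equation}\label{qs}
|z-z'|\le|z-z''|\ \Longrightarrow\ |\Phi(z)-\Phi(z')|\le H|\Phi(z)-\Phi(z'')|.
\end{equation}
A rectifiable Jordan curve is \emph{chord-arc} if any two of its points are joined by a subarc whose length is at most a constant times their distance. Its interior is a quasidisk \cite[Chapters 5 and 7]{Pom}. The next lemma is all the geometry we need, and our proof applies to every Jordan domain that satisfies its conclusion.

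\begin{lem}\label{arc}
There is $\kappa\in(0,1)$ such that $S_r(x)\cap\Omega$ has length at most $2\pi(1-\kappa)r$ whenever $x\in\Omega$ and $r\ge2d(x)$.
\end{lem}

\begin{proof}
Let $y=\Phi(\zeta)$ be a point of $\Gamma$ nearest to $x$. The path $t\mapsto\Phi(t\zeta)$, $t\ge1$, joins $y$ to infinity, so it meets $S_r(x)$ at some $b=\Phi(t\zeta)$, and $|b-y|\ge r/2$. Since $\zeta$ is the point of $\overline\D$ nearest to $t\zeta$, \eqref{qs} gives $\dist(b,\Omega)\ge r/(2H)$. Thus an arc of length $r/H$ centered at $b$ misses $\Omega$.
\end{proof}

As in \cite{LP}, the boundary data are read through $f$. The condition $g\in H^{\frac12}(\Gamma,\Sone)$ means that $g\circ f\in H^{\frac12}(\Sone,\Sone)$. On a chord-arc curve this is equivalent to $\int_\Gamma\int_\Gamma\frac{|g(x)-g(y)|^2}{|x-y|^2}<\infty$, see \cite[Section 2.1]{VW}. The condition $\deg g=1$ means that
\begin{equation}\label{lift}
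g\circ f=ze^{i\varphi}\ \text{ on }\Sone,\qquad\text{with }\varphi\in H^{\frac12}(\Sone,\R),
\end{equation}
see \cite{BGP,BN}. We extend $\varphi$ harmonically, so that $\varphi\in H^1(\D)$.

By the conformal invariance of the Dirichlet integral and Poincar\'e's inequality, $u\mapsto u\circ f$ is continuous from $H^1(\Omega)$ to $H^1(\D)$ and maps $H^1_0(\Omega)$ onto $H^1_0(\D)$. We say that $u=g$ on $\Gamma$ if $u\circ f$ has trace $g\circ f$. Thus $\mathcal A=V+H^1_0(\Omega)$ for any $V\in\mathcal A$. On a chord-arc curve this is the usual trace. Indeed, the two notions agree on the dense subspace $C^\infty(\overline\Omega)$, and $f$ and $f^{-1}$ preserve boundary sets of zero length by the theorem of F. and M. Riesz \cite[Chapter 6]{Pom}.

\section{Proof of Theorem \ref{main}}

\subsection{Upper log estimate for the energy}

With $\varphi$ as in \eqref{lift}, set
$$V=(ze^{i\varphi})\circ f^{-1}\in\mathcal A,\qquad G=\frac{V}{|V|}.$$
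The map $V$ is smooth, $|V|<1$, and $|V(x)|\to1$ as $d(x)\to0$. Its only zero is $p$, where its Jacobian is positive. Outside any neighborhood of $p$, $\nabla G$ is square integrable. The gradients of $f^{-1}$ and $\varphi\circ f^{-1}$ are harmonic and belong to $L^2(\Omega)$, so the mean value property gives $|\nabla V|\le C/d$.

The direct method in $V+H^1_0(\Omega)$ provides a minimizer. From now on $u_\eps$ is any minimizer. We compare it with $\min(|V|/\eps,1)\,G\in\mathcal A$. In polar coordinates on $\D$ this map reads $m(r)e^{i(\theta+\varphi)}$, where $m(r)=\min(r/\eps,1)$. Since $\partial_\theta\varphi$ has mean zero on each circle,
\begin{equation}\label{upper}
E_\eps(u_\eps)\le\frac12\int_\D\Big(m'^2+\frac{m^2}{r^2}+|\nabla\varphi|^2\Big)+\frac{|f(\D_\eps)|}{4\eps^2}\le\pi\ln\frac1\eps+C.
\end{equation}

\subsection{A priori estimates for minimizers}

The projection onto $\overline\D$ preserves $\mathcal A$ and strictly lowers the energy of any map that it changes. Hence $|u_\eps|\le1$, and $u_\eps$ is a smooth solution in $\Omega$ of
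\begin{equation}\label{EL}
-\Delta u_\eps=\frac{1}{\eps^2}\left(1-|u_\eps|^2\right)u_\eps.
\end{equation}
Let $\ell(x)=\min(\eps,d(x))$. The interior gradient estimate for the Laplacian on $\D_{\ell(x)}(x)$ gives
\begin{equation}\label{grad}
|\nabla u_\eps|\le C\Big(\frac1\ell+\frac{\ell}{\eps^2}\Big)\le\frac C\ell.
\end{equation}
As in \cite{BBH1}, such a bound turns integral estimates into pointwise ones. Near $\Gamma$ we only have to add Poincar\'e's inequality.

\begin{lem}\label{point}
For fixed $\eps$, we have $u_\eps(x)-V(x)\to0$ as $d(x)\to0$. Moreover,
\begin{equation}\label{modulus}
\left(1-|u_\eps(x)|\right)^4\le C\,E_\eps\left(u_\eps,\D_{3\eps}(x)\right)\quad\text{for all }x\in\Omega.
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be either $u_\eps-V$ or $1-|u_\eps|$. Then $h\in H^1_0(\Omega)$, $|h|\le2$ and $|\nabla h|\le C/\ell$. Extend $h$ by zero, fix $x\in\Omega$ and write $\ell=\ell(x)$. On $\D_{\ell/2}(x)$ the function $h$ is $C/\ell$-Lipschitz, so $|h|\ge|h(x)|/2$ on a concentric disk of radius $c\ell|h(x)|$. This gives the first inequality in
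$$|h(x)|^4\le\frac{C}{\ell^2}\int_{\D_{3\ell}(x)}|h|^2\le C\int_{\D_{3\ell}(x)}\Big(|\nabla h|^2+\frac{|h|^2}{\eps^2}\Big).$$
The second is trivial if $\ell=\eps$. If $\ell=d(x)$ it is Poincar\'e's inequality, because by Lemma \ref{arc} the function $h$ vanishes on a subset of $\D_{3\ell}(x)$ of area at least $5\pi\kappa\ell^2$.

For $h=u_\eps-V$, the last integral tends to $0$ with $d(x)$, since the integrand is a fixed $L^1$ function. For $h=1-|u_\eps|$, the integrand is at most $4e_\eps(u_\eps)$ in $\Omega$.
\end{proof}

\subsection{Circles centered at a zero}

We call a map $v$ with values in $\C$ \emph{one-sided} if there is a unit vector $\xi$ such that $\langle v,\xi\rangle>0$ everywhere. A loop that is not one-sided costs as much as a loop of degree one.

\begin{lem}\label{circle}
Let $S$ be a circle of radius $r\ge\eps$ and let $0<\lambda\le1$. Suppose that $v\in H^1(S,\overline\D)$ is not one-sided, and that its arclength derivative $v'$ vanishes a.e. outside a set of length at most $2\pi\lambda r$. Then
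$$\int_S\Big(\frac12|v'|^2+\frac{(1-|v|^2)^2}{4\eps^2}\Big)\ge\frac{\pi}{\lambda r}-8\eps\Big(\frac{\pi}{\lambda r}\Big)^2.$$
\end{lem}

\begin{proof}
Set $h=1-|v|$, $t=\max h$ and $K=\frac{\pi}{\lambda r}$. Since $r\ge\eps$ and $0\le h\le1-|v|^2$,
$$t^2\le\frac{1}{2\pi r}\int_Sh^2+2\int_S|hh'|\le8\eps\int_S\Big(\frac12h'^2+\frac{(1-|v|^2)^2}{4\eps^2}\Big).$$
If $t<1$, then $n=v/|v|$ is well defined and $|v'|^2=h'^2+|v|^2|n'|^2$. The image of $n$ is compact, connected and contained in no open half-circle, so it contains two antipodal points. As $n$ is a closed curve, $\int_S|n'|\ge2\pi$. The Cauchy-Schwarz inequality on the set where $n'\ne0$ gives $\frac12\int_S|v|^2|n'|^2\ge(1-t)^2K$. Whether $t<1$ or $t=1$, the integral in the statement is therefore at least
\[\frac{t^2}{8\eps}+(1-t)^2K\ge K-2Kt+\frac{t^2}{8\eps}\ge K-8\eps K^2.\qedhere\]
\end{proof}

The next two lemmas produce such loops. The first uses minimality and deals with the circles inside $\Omega$.

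\begin{lem}\label{reflect}
If $u_\eps(a)=0$ and $0<r<d(a)$, then $u_\eps$ is not one-sided on $S_r(a)$.
\end{lem}

\begin{proof}
Otherwise $u_\eps=(u^1,u^2)$ in some orthonormal basis, with $u^1>0$ on $S_r(a)$. Replace $u^1$ by $|u^1|$ in $\D_r(a)$. The new map is admissible and has the same energy, so it is a minimizer and solves \eqref{EL}. Hence $|u^1|$ is superharmonic in $\D_r(a)$, and $0=|u^1(a)|\ge\min_{S_r(a)}u^1>0$, which is absurd.
\end{proof}

The second uses the degree and will deal with the circles that cross $\Gamma$. Let
$$N_\eps=\left\{x\in\Omega\,;\ u_\eps(x)\overline{V(x)}\in(-\infty,0]\right\}.$$
This set contains $p$ and the zeros of $u_\eps$. It is compact, because $u_\eps\overline V\to1$ at $\Gamma$ by Lemma \ref{point}. Outside $N_\eps$, the segment from $V(x)$ to $u_\eps(x)$ avoids $0$. By the homotopy invariance of the Brouwer degree, for every open set $U\Subset\Omega$,
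\begin{equation}\label{degree}
p\in U\ \text{ and }\ \partial U\cap N_\eps=\emptyset\quad\Longrightarrow\quad\deg(u_\eps,U,0)=\deg(V,U,0)=1.
\end{equation}

\begin{lem}\label{topo}
There is a zero $a$ of $u_\eps$ such that $S_r(a)$ meets $N_\eps$ for all $0<r<|a-p|$.
\end{lem}

\begin{proof}
Otherwise each zero is the center of a disk whose closure misses $p$ and whose boundary misses $N_\eps$. Finitely many of these disks $B_i$ cover the compact, possibly empty, set of zeros. Choose $s<1$ with $N_\eps\subset f(\D_s)$. Then \eqref{degree} applies to $U=f(\D_s)\setminus\bigcup_i\overline{B_i}$. This is impossible, since $u_\eps$ has no zero in $U$.
\end{proof}

\subsection{The energy concentrates at one interior point}

\begin{prop}\label{key}
There are $c,C>0$ such that, for $\eps<c$, the map $u_\eps$ has a zero $a_\eps$ with $d(a_\eps)\ge c$ and
\begin{equation}\label{outside}
E_\eps\left(u_\eps,\Omega\setminus\D_r(a_\eps)\right)\le\pi\ln\frac1r+C\quad\text{for }\eps\le r\le c.
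\end{equation}
\end{prop}

\begin{proof}
Let $a=a_\eps$ be given by Lemma \ref{topo} and set $\delta=\max(\eps,d(a))$. By Lemma \ref{reflect}, we may apply Lemma \ref{circle} with $\lambda=1$ to $u_\eps$ on $S_s(a)$ for $\eps<s<\delta$. Integrating in $s$,
\begin{equation}\label{inner}
E_\eps\left(u_\eps,\D_r(a)\right)\ge\pi\ln\frac r\eps-8\pi^2\quad\text{for }\eps\le r\le\delta.
\end{equation}
It suffices to prove that $\delta\ge c$. Indeed, we then have $d(a)=\delta$ for $\eps<c$, and \eqref{outside} is the difference between \eqref{upper} and \eqref{inner}.

Let $R=d(p)/4$. We may assume that $2\delta<R$, so that $|a-p|>3R$. On $\D_{2R}(a)$, define
$$w=u_\eps\overline G\ \text{ in }\Omega,\qquad w=1\ \text{ outside }\Omega.$$
By Lemma \ref{point}, $w$ is continuous across $\Gamma$. In $\Omega$ we have $|w|=|u_\eps|$ and $|\nabla w|\le|\nabla u_\eps|+|\nabla G|$. It follows that $w\in H^1(\D_{2R}(a))$, with $e_\eps(w)=0$ a.e. outside $\Omega$ and $e_\eps(w)\le(1+\kappa)e_\eps(u_\eps)+C|\nabla G|^2$ in $\Omega$.

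For $2\delta<r<R$, the map $w$ takes on $S_r(a)$ both the value $1$, by Lemma \ref{arc}, and a value in $(-\infty,0]$, by Lemma \ref{topo}. So it is not one-sided there. By Lemma \ref{arc} again, Lemma \ref{circle} applies with $\lambda=1-\kappa$ for almost every such $r$. Integrating over the annulus $A=\D_R(a)\setminus\D_{2\delta}(a)$, which misses $\D_R(p)$, we get
$$(1+\kappa)E_\eps(u_\eps,A)+C\ge\int_Ae_\eps(w)\ge\frac{\pi}{1-\kappa}\ln\frac1\delta-C.$$
Together with \eqref{inner} for $r=\delta$ and \eqref{upper}, this yields
$$\pi\ln\frac\delta\eps+\frac{\pi}{1-\kappa^2}\ln\frac1\delta\le\pi\ln\frac1\eps+C.$$
In other words $\frac{\kappa^2}{1-\kappa^2}\ln\frac1\delta\le C$, and $\delta\ge c$.
\end{proof}

\subsection{Convergence to $u_\star$}

Consider a sequence $\eps\to0$. By Proposition \ref{key}, after extraction, $a_\eps\to a\in\Omega$, and the energy of $u_\eps$ is bounded on $\Omega_r=\Omega\setminus\overline{\D_r(a)}$ for every $r>0$. After a diagonal extraction, $u_\eps\to u_\star$ almost everywhere, in $L^2(\Omega)$, and weakly in each $H^1(\Omega_r)$. The energy bound gives $|u_\star|=1$. If $\eta$ is a smooth function equal to $0$ near $a$ and to $1$ near $\Gamma$, then $\eta(u_\star-V)$ is a weak limit of elements of $H^1_0(\Omega)$. This proves (ii).

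\medskip
{\sc Step 1}: \textit{Proof of (v).} We show that, for $0<r_0<d(a)$,
\begin{equation}\label{strong}
\nabla u_\eps\to\nabla u_\star\ \text{ in }L^2(\Omega_{r_0})\qquad\text{and}\qquad\frac{1}{\eps^2}\int_{\Omega_{r_0}}\left(1-|u_\eps|^2\right)^2\to0.
\end{equation}
It is enough to show that every subsequence has a further subsequence with this property. We glue $u_\eps$ to $u_\star$ across a thin annulus, as is usual for minimizing harmonic maps \cite{Luckhaus}.

By Fatou's lemma, there is $r\in(r_0/2,r_0)$ such that $\int_Se_\eps(u_\eps)$ is bounded along a further subsequence, where $S=S_r(a)$. Then $u_\eps\to u_\star$ weakly in $H^1(S)$ and uniformly on $S$. Using the principal logarithm, write $u_\eps=u_\star e^{h_\eps}$ on $S$. The functions $h_\eps$ are bounded in $H^1(S,\C)$, tend to $0$ uniformly, and satisfy $\operatorname{Re}h_\eps\le0$. Extend them to be constant on the rays from $a$. For $0<t<r_0-r$, let $\chi(x)=\big(1-\frac{|x-a|-r}{t}\big)_+$ and define $v_\eps\in\mathcal A$ by
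$$v_\eps=u_\eps\ \text{ in }\D_r(a),\qquad v_\eps=u_\star e^{\chi h_\eps}\ \text{ in }\Omega_r.$$
In $\Omega_r$ we have $|e^{h_\eps}|\le|v_\eps|\le1$ and $|\nabla v_\eps|\le|\nabla u_\star|+|\nabla(\chi h_\eps)|$. Since $\chi$ vanishes there outside an annulus of width $t$, there is $M$, independent of $\eps$ and $t$, such that
$$\frac{1}{4\eps^2}\int_{\Omega_r}\left(1-|v_\eps|^2\right)^2\le Mt,\qquad\int_{\Omega_r}|\nabla(\chi h_\eps)|^2\le Mt+\frac Mt\|h_\eps\|_\infty^2.$$
By minimality, $E_\eps(u_\eps,\Omega_r)\le E_\eps(v_\eps,\Omega_r)$. Letting $\eps\to0$ and then $t\to0$,
$$\limsup_{\eps\to0}E_\eps(u_\eps,\Omega_r)\le\frac12\int_{\Omega_r}|\nabla u_\star|^2.$$
Combined with the weak convergence, this gives \eqref{strong}, hence (v).

\medskip
{\sc Step 2}: \textit{Proof of (vi), (iv) and (i).} By \eqref{strong}, the densities $e_\eps(u_\eps)$ converge in each $L^1(\Omega_r)$, so they are equi-integrable there. Thus the right-hand side of \eqref{modulus} tends to $0$ uniformly for $x\in\Omega_{2r}$, which is (vi). The interior estimates of Lemma \ref{interior} now apply in each $\Omega_r$ for small $\eps$. They give (iv) and the smoothness of $u_\star$. The identity $u_\eps\wedge\Delta u_\eps=0$ passes to the limit, and $u_\star\wedge\Delta u_\star=0$ is the equation of harmonic maps into $\Sone$.

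\medskip
{\sc Step 3}: \textit{Proof of (iii).} Let $0<r<d(a)$. By (vi), for small $\eps$ all the zeros of $u_\eps$ lie in $\D_r(a)$. Apply \eqref{degree} to $U=f(\D_s)$, with $s$ so close to $1$ that $U$ contains $N_\eps\cup\overline{\D_r(a)}$. By excision, $u_\eps$ has winding number $1$ on $S_r(a)$, and by (iv) so does $u_\star$. Theorem \ref{main} is proved.\qed

\appendix
\section{Interior estimates}

The following estimates go back to \cite{BBH1} and do not involve the boundary. We include a proof to keep the paper self-contained. The choice of the point $x$ in it is the usual one in small energy regularity, as in \cite{Schoen}.

\begin{lem}\label{interior}
Let $u_\eps$ be a sequence of solutions of \eqref{EL} in an open set $U$. Suppose that $\frac12\le|u_\eps|^2\le1$ and that the functions $|\nabla u_\eps|^2$ are equi-integrable. Then the sequence is bounded in $C^k_{loc}(U)$ for every $k$.
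\end{lem}

\begin{proof}
Write $u=u_\eps$, $q=\eps^{-2}(1-|u|^2)$ and $L=-\eps^2\Delta+2|u|^2$. Then
$$-\Delta u=qu,\qquad Lq=2|\nabla u|^2,\qquad0\le\eps^2q\le1.$$
For every smooth real function $\psi$ and every disk $\D_R(x)\Subset U$,
\begin{equation}\label{barrier}
|\psi(x)|\le\sup_{\D_R(x)}|L\psi|+\frac{4}{R^2}\sup_{\D_R(x)}\eps^2|\psi|.
\end{equation}
Indeed, since $2|u|^2\ge1$, the function $b(y)=\sup|L\psi|+R^{-2}(|y-x|^2+4\eps^2)\sup|\psi|$ satisfies $Lb\ge|L\psi|$ in the disk and $b\ge|\psi|$ on its boundary, so the maximum principle applies.

\medskip
{\sc Step 1}: \textit{The gradient is locally bounded.} Fix a closed disk $B\subset U$. Let $x$ maximize $\dist(\cdot,\partial B)|\nabla u|$ on $B$ and set $M=|\nabla u(x)|$. We have to bound this maximum, so we may assume that it exceeds $4$. Then $|\nabla u|\le2M$ on $\D_{2/M}(x)\subset B$, and \eqref{barrier} with $R=1/M$ gives $q\le12M^2$ on $\D_{1/M}(x)$. The map $\tilde u(y)=u(x+y/M)$ satisfies $|\tilde u|\le1$ and $|\Delta\tilde u|\le12$ in $\D$, with $|\nabla\tilde u(0)|=1$. By the interior $C^{1,\frac12}$ estimate,
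$$\int_{\D_{1/M}(x)}|\nabla u|^2=\int_\D|\nabla\tilde u|^2\ge c_0$$
for a universal constant $c_0>0$. Equi-integrability then bounds $M$, and hence the maximum. By \eqref{barrier}, $q$ is locally bounded, so $u$ is bounded in $C^{1,\frac12}_{loc}$.

\medskip
{\sc Step 2}: \textit{Higher derivatives.} Suppose that $u$ is bounded in $C^{k+1,\frac12}_{loc}$ and that the derivatives of $q$ of order less than $k$ are bounded in $C^{0,\frac12}_{loc}$. This holds for $k=0$. Let $\psi$ be a derivative of $q$ of order $k$. Differentiating $Lq=2|\nabla u|^2$ and $\eps^2q=1-|u|^2$, we see that $L\psi$ and $\eps^2\psi$ are bounded in $C^{0,\frac12}_{loc}$. By \eqref{barrier}, $\psi$ is locally bounded. For small $z\in\C\setminus\{0\}$, the quotients $T_z\psi=|z|^{-\frac12}(\psi(\cdot+z)-\psi)$ satisfy
$$L(T_z\psi)=T_z(L\psi)-2\,T_z(|u|^2)\,\psi(\cdot+z),$$
so \eqref{barrier} bounds them locally too, uniformly in $z$. Thus $q$ is bounded in $C^{k,\frac12}_{loc}$. Schauder's estimates for $-\Delta u=qu$ then bound $u$ in $C^{k+2,\frac12}_{loc}$, which closes the induction.
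\end{proof}

\end{document}
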